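\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Bdeg}{B_{\deg}}
\newcommand{\cF}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\PGL}{\operatorname{PGL}}

\title{Graphs with Different Degree Sequences\\ Can Share Almost All of Their Cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cards of an $n$-vertex graph are its $n$ vertex-deleted subgraphs. Myrvold proved that any $n-1$
cards determine the degree sequence, while the best known pairs with different degree sequences share
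only about $2n/3$ cards. We close this gap asymptotically. We first give a pair on $1674$ vertices that
exceeds the two-thirds bound. We then construct, for every large $n$, connected graphs with different
degree sequences and at least $n-2n\sqrt{\ln\ln n/\ln n}$ common cards. Hence there is no
$\varepsilon>0$ such that any $(1-\varepsilon)n$ cards determine the degree sequence, and the same holds
for minimum degree, maximum degree, and vertex and edge connectivity. The construction builds on a recent
parity argument of Ivanov. In the other direction, we prove that for fixed $k$ any $n-k$ cards determine
the degree sequence of a large graph with at most $n^2/(2000k^2)$ edges. This case of a conjecture of
Groenland, Guggiari, and Scott was previously known up to $c_kn^{4/3}$ edges.
\end{abstract}

\section{Introduction}\label{sec:intro}
All graphs are finite and simple. The unlabeled graphs $G-v$ with $v\in V(G)$ are the \emph{cards} of
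$G$, and together they form a multiset called its \emph{deck}. Write $b(G,H)$ for the number of cards
that the decks of $G$ and $H$ have in common, counted with multiplicity, and put
\[
 \Bdeg(n)=\max\{b(G,H): G,H\text{ have order $n$ and different degree sequences}\}.
\]
Then $\Bdeg(n)+1$ is the least number of arbitrarily chosen cards that always determine the degree
sequence of an $n$-vertex graph.

\citet{Myrvold92} proved that $\Bdeg(n)\le n-2$ for $n\ge7$. Examples of \citet{BBF10} (BBF), such as
$2K_{p+1}\sqcup K_{p-1}$ and $K_{p+1}\sqcup2K_p$, have different degree sequences and
\[
 Q(n)=2\left\lfloor\frac{n-1}{3}\right\rfloor
\]
common cards. To our knowledge neither bound has been improved. \citet{GGS21} asked whether some
$\varepsilon>0$ makes the number of edges reconstructible from any $(1-\varepsilon)n$ cards, and they
proposed the degree sequence as a further parameter to recover when many cards are missing.
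\citet{GJKMST22} showed that $(1-\varepsilon)n$ cards do determine the degree sequence of a graph of
average degree at most $d$, with $\varepsilon=1/(10^4d^3)$. This left open whether a single $\varepsilon$
works for all graphs. \citet{Ivanov26} recently found nonisomorphic graphs sharing almost all of their
cards, but the two graphs in each of his pairs have the same degree sequence.

We show that no such $\varepsilon$ exists for the degree sequence. For all sufficiently large $n$,
\[
 \Bdeg(n)\ge n-2n\sqrt{\frac{\ln\ln n}{\ln n}},
 \qquad\text{and therefore}\qquad
 \lim_{n\to\infty}\frac{\Bdeg(n)}{n}=1 .
\]
We also show that the fraction of missing cards allowed for average degree $d$ must tend to zero as $d$
grows.

Two neighboring questions remain open. Our pairs have equally many edges, so they do not answer the
question of \citet{GGS21} about that parameter. Those authors also conjectured that, for fixed $k$ and
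large $n$, any $n-k$ cards determine the degree sequence. We prove this for graphs with at most
$n^2/(2000k^2)$ edges, but not for all graphs.

\section{A small example: 1674 vertices}\label{sec:small}
We begin with one pair that has different degree sequences and more than $Q(n)$ common cards. We do not
claim that it is the smallest. It rests on three observations.
\begin{enumerate}
\item Each element of a set of \emph{ports} is replaced by a class of $t$ twin vertices, except that a
few \emph{short} ports receive only $t-1$. The short ports of $H$ are the images of those of $G$ under
an odd permutation.
\item Each \emph{selector} vertex is joined to a union of classes, and the family of these unions is
preserved by even permutations. Some selector vertex of $G$ is joined to all the short classes, and no
selector vertex of $H$ is. This separates the degree sequences.
\item Deleting a vertex makes one more class short. Usually the enlarged set of short ports has an odd
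symmetry, which cancels the odd permutation and produces a common card.
\end{enumerate}
Ports, selectors, and the cancellation in the third step come from \citet{Ivanov26}. The second step is
what makes the parity visible in the degrees.

We set up the notation in the generality needed later. Let $\Omega$ be a finite set of ports. Let
$\Gamma$ be a group of permutations of $\Omega$ with a homomorphism onto $\{1,-1\}$. An element of
$\Gamma$ is \emph{even} or \emph{odd} according to its image under this homomorphism, which need not be
its sign as a permutation of $\Omega$. Let $\cF$ be a family of subsets of $\Omega$ that is preserved by
every even element.

For $t\ge2$ and $S\subseteq\Omega$, define the bipartite graph $G_t(S)$ as follows. Each port $x$ gives
a class $P_x$ of \emph{port vertices}, of size $t-1$ if $x\in S$ and of size $t$ otherwise. Each
$F\in\cF$ gives one selector vertex $z_F$, adjacent to all of $\bigcup_{x\in F}P_x$. Thus
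\begin{equation}\label{eq:deg}
 \deg z_F=t|F|-|F\cap S|.
\end{equation}
Let $G_t^+(S)$ be obtained from $G_t(S)$ by joining every two port vertices. Call a set
$U\subseteq\Omega$ \emph{tied} if some odd element of $\Gamma$ maps $U$ onto itself.

\begin{lemma}[Ties give common cards]\label{lem:tie}
Let $\tau\in\Gamma$ be odd, and suppose that $S\cup\{x\}$ is tied for at least $a$ ports $x\notin S$.
Then $b(G_t(S),G_t(\tau S))\ge at$ and $b(G_t^+(S),G_t^+(\tau S))\ge at$.
\end{lemma}
\begin{proof}
An even element $\gamma$ preserves $\cF$, so $G_t(U)\cong G_t(\gamma U)$ for every $U\subseteq\Omega$.
Let $x\notin S$, and let $\rho$ be an odd element fixing the set $S\cup\{x\}$. The even element
$\tau\rho$ maps this set onto $\tau S\cup\{\tau x\}$, so
\[
 G_t(S\cup\{x\})\cong G_t(\tau S\cup\{\tau x\}).
\]
The left side is the card of $G_t(S)$ at each of the $t$ vertices of $P_x$. The right side is the card
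of $G_t(\tau S)$ at each of the $t$ vertices of $P_{\tau x}$. Different ports $x$ use different classes
in both graphs, so these contributions add up. The same argument applies to $G_t^+$.
\end{proof}

For the example, let $\Omega=\FF_{25}\cup\{\infty\}$, and let $\Gamma=\PGL_2(25)$ act by fractional
linear maps. Call a map even when its determinant is a square in $\FF_{25}$. The group $\Gamma$ is sharply
$3$-transitive and has $26\cdot25\cdot24/2=7800$ even elements. Let $\cF$ consist of the images of
$\Omega_0=\FF_5\cup\{\infty\}$ under the even elements. Fix a nonsquare $\nu\in\FF_{25}$, and put
\[
 S=\{\infty,0,1\},\qquad \tau(z)=\nu z .
\]

\begin{lemma}[The selector and its ties]\label{lem:25}
The family $\cF$ has $65$ members. One of them contains $S$, and none contains $\tau S$. At least $18$
ports $x\notin S$ make $S\cup\{x\}$ tied.
\end{lemma}
\begin{proof}
The subgroup $\PGL_2(5)$ has order $120$ and is sharply $3$-transitive on $\Omega_0$. Hence an element
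of $\Gamma$ maps $S$ into $\Omega_0$ if and only if it lies in $\PGL_2(5)$. Every element of $\FF_5$ is a
square in $\FF_{25}$, so this subgroup consists of even elements. It is the stabilizer of $\Omega_0$,
which gives $|\cF|=7800/120=65$. Clearly $S\subseteq\Omega_0$. If $\tau S\subseteq\gamma\Omega_0$ with
$\gamma$ even, then the odd element $\gamma^{-1}\tau$ maps $S$ into $\Omega_0$, which is impossible.

For $x\in\FF_{25}\setminus\{0,1\}$, the maps $z\mapsto x/z$ and $z\mapsto(z-x)/(z-1)$ both permute
$\{\infty,0,1,x\}$. Their determinants are $-x$ and $x-1$. Since $-1$ is a square, $S\cup\{x\}$ is tied
unless both $x$ and $x-1$ are squares. The equation $u^2-w^2=1$ has $24$ solutions in $\FF_{25}$, one for
each nonzero value of $u+w$, and four of them have $uw=0$. The other $20$ give five values of $x=u^2$.
The remaining $23-5=18$ ports are as required.
\end{proof}

\begin{theorem}\label{thm:small}
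There are graphs $G,H$ on $1674$ vertices with different degree sequences and
\[
 b(G,H)\ge1116>1114=Q(1674).
\]
\end{theorem}
\begin{proof}
Take $G=G_{62}(S)$ and $H=G_{62}(\tau S)$. Each has $26\cdot62-3+65=1674$ vertices, and
\cref{lem:tie,lem:25} give $18\cdot62=1116$ common cards. By \eqref{eq:deg}, the vertex $z_{\Omega_0}$
of $G$ has degree $6\cdot62-3=369$. In $H$, every selector vertex has degree at least $370$ and every
port vertex has degree at most $65$. So $H$ has no vertex of degree $369$.
\end{proof}

\section{General construction and proof}\label{sec:general}
We now need a set $S$ for which nearly every additional port creates a tie. \citet{Ivanov26} obtains
ties from $r$ twin classes of consecutive sizes, with the alternating group as the even elements. In that
arrangement no choice of selector can separate the degrees. The degree of a selector vertex involves only
a sum of class sizes, and the alternating group is transitive on the subsets of $[r]$ of each size.

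We avoid this obstacle by writing the consecutive numbers in unary. Each of the $r$ classes becomes a row
of $m$ ports, and the number $j$ is recorded by making $j$ ports of the row short. A single selector
vertex can then test the whole pattern. Fix $m\ge r\ge3$, and put
\[
 \Omega=[r]\times[m],\qquad K=\binom r2 .
\]
The \emph{rows} are the sets $\{i\}\times[m]$. Let $\Gamma$ consist of all permutations of $\Omega$ that
map rows onto rows. An element is even or odd according to the permutation that it induces on the $r$
rows. The \emph{profile} of $U\subseteq\Omega$ is the vector $(u_1,\dots,u_r)$, where $u_i$ counts the
elements of $U$ in row $i$.

Let $\cF$ be the family of all sets whose profile is an even rearrangement of $(0,1,\dots,r-1)$. Even
elements preserve $\cF$, and every member of $\cF$ has size $K$. Fix a set $S$ with profile
$(0,1,\dots,r-1)$, and let $\tau$ exchange the first two rows. Then $S\in\cF$ and $\tau S\notin\cF$.

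\begin{lemma}[Ties above and below $S$]\label{lem:rows}
The set $S\cup\{x\}$ is tied for every port $x\notin S$ outside the last row, and there are
$(r-1)m-\binom{r-1}2$ such ports. Every proper subset of $S$ is tied.
\end{lemma}
\begin{proof}
A set $U$ whose profile has two equal entries is tied: exchange those two rows by a bijection that
matches their elements of $U$, and fix all other ports. If $x\notin S$ lies in row $i<r$, then
$S\cup\{x\}$ has $i$ elements in each of rows $i$ and $i+1$. The number of such ports is
$\sum_{i=1}^{r-1}(m-i+1)=(r-1)m-\binom{r-1}2$.

Now let $U\subseteq S$, so that $0\le u_i\le i-1$ for all $i$. If the $u_i$ are distinct, induction on
$i$ gives $u_i=i-1$, and hence $U=S$.
\end{proof}

The first assertion supplies the common cards. The second lets us compute exactly how the selector
degrees differ.

\begin{lemma}[Intersections with the selector]\label{lem:poly}
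As polynomials in $y$,
\[
 \sum_{F\in\cF}y^{|F\cap S|}-\sum_{F\in\cF}y^{|F\cap\tau S|}=(y-1)^K .
\]
\end{lemma}
\begin{proof}
Let $N(U)$ be the number of members of $\cF$ containing $U$. Since
$y^{|A|}=\sum_{U\subseteq A}(y-1)^{|U|}$ for every finite set $A$, the left side equals
\[
 \sum_{U\subseteq S}\bigl(N(U)-N(\tau U)\bigr)(y-1)^{|U|}.
\]
A proper subset $U$ of $S$ is fixed by an odd element $\rho$. Thus $\tau U$ is the image of $U$ under the
even element $\tau\rho$, and $N(\tau U)=N(U)$. Only $U=S$ remains. All members of $\cF$ have size
$K=|S|$, so $N(S)=1$ and $N(\tau S)=0$.
\end{proof}

\begin{theorem}[Fixed-$r$ families]\label{thm:main}
Let $m\ge r\ge3$ and $t\ge2$. Put $G=G_t(S)$, $H=G_t(\tau S)$, $G^+=G_t^+(S)$, and $H^+=G_t^+(\tau S)$.
These four graphs are connected and have $rmt-K+|\cF|$ vertices, and
\[
 \min\{b(G,H),\,b(G^+,H^+)\}\ge t\left((r-1)m-\binom{r-1}2\right).
\]
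Moreover:
\begin{enumerate}
\item[\textup{(a)}] $G$ and $H$ are bipartite, have equally many edges, and have average degree at most
$2|\cF|$. Their degree sequences differ, and their numbers of subgraphs isomorphic to $K_{1,K}$ differ by
exactly one.
\item[\textup{(b)}] $G^+$ and $H^+$ are split graphs with equally many edges and different minimum
degrees. In each of them, the vertex connectivity and the edge connectivity equal the minimum degree.
\end{enumerate}
\end{theorem}
\begin{proof}
The order is immediate, and the overlap bound follows from \cref{lem:tie,lem:rows}. Take two ports in
different rows. Some even rearrangement of $(0,\dots,r-1)$ places the entry $0$ in a third row, so the
two ports lie in a common member of $\cF$. Hence all port vertices lie in one component, and every
selector vertex has a neighbor among them. This proves connectedness.

(a) The even elements act transitively on $\Omega$, so every port lies in the same number
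$\lambda\le|\cF|$ of members of $\cF$. Both graphs therefore have $rmt-K$ port vertices, all of degree
$\lambda$. Each has $\lambda(rmt-K)$ edges and average degree at most $2\lambda$.

The two degree sequences can differ only on the selector vertices. By \eqref{eq:deg} and
\cref{lem:poly}, for $0\le i\le K$ the number of vertices of degree $Kt-i$ in $G$ minus the number in $H$
is $(-1)^{K-i}\binom Ki$. All other degrees occur equally often. A graph contains
$\sum_v\binom{\deg v}K$ copies of $K_{1,K}$, so the difference between the two star counts is
\[
 \sum_{i=0}^K(-1)^{K-i}\binom Ki\binom{Kt-i}K=(-1)^K .
\]
Indeed, this sum is the $K$th finite difference of a polynomial in $i$ of degree $K$ with leading
coefficient $(-1)^K/K!$.

(b) The port vertices form a clique and the selector vertices form an independent set. Equally many
edges were added to $G$ and to $H$. Since $rm>2K$, every port vertex has degree at least
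$rmt-K-1>Kt$, so the minimum degree is attained at a selector vertex. By \eqref{eq:deg} it equals $Kt-K$
in $G^+$, because $S\in\cF$. It is at least $Kt-K+1$ in $H^+$, because $\tau S\notin\cF$.

Let $\delta$ be the minimum degree of either graph. After fewer than $\delta$ vertices are deleted, every
remaining selector vertex still has a neighbor in the clique, so the graph is still connected. Thus the
vertex connectivity is $\delta$. The edge connectivity lies between the vertex connectivity and the
minimum degree, so it is also $\delta$.
\end{proof}

It remains to choose the parameters. For a large real number $x$, put
\begin{equation}\label{eq:param}
 r=\left\lfloor\sqrt{\frac{\ln x}{\ln\ln x}}\right\rfloor,\qquad m=r^2 .
\end{equation}
Then $|\Omega|=r^3$ and $\ln r\le\frac12\ln\ln x$. Consequently
\begin{equation}\label{eq:bounds}
 K<m\le|\cF|\le(r^3)^K\le\exp\bigl(\tfrac32r^2\ln r\bigr)\le x^{3/4},
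 \qquad
 (r-1)m-\binom{r-1}2\ge r^3\left(1-\frac3{2r}\right).
\end{equation}

\begin{corollary}[Almost all cards]\label{cor:all}
For every sufficiently large $n$, there are two connected $n$-vertex graphs that have at least
\[
 n-2n\sqrt{\frac{\ln\ln n}{\ln n}}
\]
common cards and differ in minimum degree, in vertex connectivity, and in edge connectivity. Their
complements have the same number of common cards and differ in maximum degree. In particular,
$\Bdeg(n)/n\to1$.
\end{corollary}
\begin{proof}
Use \eqref{eq:param} with $x=n$, and put $t=\lfloor(n+K-|\cF|)/r^3\rfloor$. For large $n$ we have
$t\ge2$, and \eqref{eq:bounds} gives $n-n^{3/4}-r^3\le r^3t\le n$. The graphs $G^+$ and $H^+$ have order
$n-p$ for some $0\le p<r^3$. Add to each of them $p$ vertices adjacent to all other vertices.

Cards that were isomorphic remain isomorphic. The new vertices enlarge the clique, and both minimum
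degrees increase by $p$, so the argument for \cref{thm:main}(b) still applies. The number of common
cards is at least
\[
 r^3t\left(1-\frac3{2r}\right)\ge n-n^{3/4}-r^3-\frac{3n}{2r}
 =n-\left(\frac32+o(1)\right)n\sqrt{\frac{\ln\ln n}{\ln n}} .
\]
Finally, complementation commutes with vertex deletion.
\end{proof}

\begin{corollary}[Bounded average degree]\label{cor:sparse}
For every sufficiently large $d$, there is an integer $K$ with the following property. For infinitely
many $n$, two connected bipartite $n$-vertex graphs of average degree at most $d$ have more than
\[
 \left(1-2\sqrt{\frac{\ln\ln d}{\ln d}}\right)n
\]
common cards, but different degree sequences and different numbers of copies of $K_{1,K}$.
\end{corollary}
\begin{proof}
Use \eqref{eq:param} with $x=d$, and take $G$ and $H$ from \cref{thm:main}(a). Their average degree is at
most $2d^{3/4}\le d$. As $t\to\infty$ we have $n=r^3t+O_d(1)$, so \eqref{eq:bounds} gives
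$\liminf b(G,H)/n\ge1-3/(2r)$. For large $d$, this exceeds the stated fraction.
\end{proof}

\section{Boundedly many missing cards}\label{sec:positive}
The pairs above have an unbounded number of unmatched cards. We now show that, when $k$ is small, $k$
missing cards cannot hide the degree sequence of a graph whose density is below a threshold depending
only on $k$. We use one published result.

\begin{theorem}[\citealp{GGS21}]\label{thm:GGS}
If $n$ is sufficiently large and $k\le\sqrt n/20$, then the number of edges of an $n$-vertex graph is
determined by any $n-k$ of its cards.
\end{theorem}

The proof below finds a value that is not a degree of either graph. Vertices cannot cross this value when
one vertex is deleted, so we can count using only the cards of low-degree vertices. There are then so few
high-degree vertices that their degrees can be recovered by rounding.

\begin{theorem}[Graphs of small density]\label{thm:positive}
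Let $n$ be sufficiently large and $1\le k\le\sqrt n/20$. Let $G$ and $H$ be $n$-vertex graphs with
$b(G,H)\ge n-k$. If $G$ has at most $n^2/(2000k^2)$ edges, then $G$ and $H$ have the same degree
sequence.
\end{theorem}
\begin{proof}
Fix $n-k$ disjoint pairs $(v,w)\in V(G)\times V(H)$ with $G-v\cong H-w$. Each graph has $k$ unpaired
vertices. By \cref{thm:GGS}, both graphs have the same number $e$ of edges, so $\deg v=\deg w$ in every
pair.

Put $L=\lfloor n/(20k)\rfloor$. Since $L\ge\lfloor\sqrt n\rfloor$, for large $n$ we have $e<L^2/4$. The
degrees of the two graphs together sum to $4e<L^2$. Hence some integer $D+1\in\{L+1,\dots,2L\}$ is not a
degree of $G$ or of $H$. Call a vertex of any graph \emph{low} if its degree there is at most $D$, and
\emph{high} otherwise. Deleting one vertex from $G$ or $H$ does not change the status of any other
vertex. Each of $G$ and $H$ has at most $2e/L<L/2$ high vertices.

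\emph{Low degrees.} For a graph $X$, let $f_X(s,h)$ count the low vertices with exactly $s$ low neighbors
and $h$ high neighbors. For $X\in\{G,H\}$ and a low vertex $u$ of $X$, put $E_u=f_X-f_{X-u}$. Deleting
$u$ removes one low vertex and lowers the value of $s$ by one at each low neighbor of $u$. Therefore
\[
 \|E_u\|_1\le2D+1<4L,
 \qquad
 \sum_{u\text{ low}}E_u(s,h)=(s+1)\bigl(f_X(s,h)-f_X(s+1,h)\bigr).
\]
Let $\Phi=f_G-f_H$. Every pair $(v,w)$ of low vertices satisfies $\Phi=E_v-E_w$, and the number $M$ of
such pairs is at least $n-k-L/2$. Summing over these pairs gives
\[
 M\Phi(s,h)=(s+1)\bigl(\Phi(s,h)-\Phi(s+1,h)\bigr)+R(s,h),
\]
where $R$ is a signed sum of the functions $E_u$ over at most $2k$ unpaired low vertices. As $\Phi$
vanishes for $s>D$, taking norms yields
\[
 M\|\Phi\|_1\le4L\|\Phi\|_1+8kL .
\]
Now $8kL\le2n/5$, whereas $M-4L\ge n-k-9n/40>2n/5$. Thus $\|\Phi\|_1<1$, and $\Phi=0$ because its values
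are integers. So every degree at most $D$ occurs equally often in $G$ and $H$.

\emph{High degrees.} Let $\Delta(j)$ be the number of vertices of degree at least $j$ in $G$, minus the
corresponding number in $H$. We have just shown that $\Delta(j)=0$ for $j\le D+1$. Let $c_u(j)$ count the
neighbors of $u$ whose degree is exactly $j$. Deleting $u$ reduces the number of vertices of degree at
least $j$ by $c_u(j)$, and by one more if $\deg u\ge j$. Paired vertices have equal degrees, so
\begin{equation}\label{eq:pair}
 \Delta(j)=c_v(j)-c_w(j)\qquad\text{for every pair }(v,w).
\end{equation}
In either graph, $\sum_uc_u(j)$ is $j$ times the number of vertices of degree $j$. Summing
\eqref{eq:pair} over all pairs therefore gives
\[
 (n-k)\Delta(j)=j\bigl(\Delta(j)-\Delta(j+1)\bigr)
 -\sum_{\substack{u\in V(G)\\ \text{unpaired}}}c_u(j)
 +\sum_{\substack{u\in V(H)\\ \text{unpaired}}}c_u(j).
\]
For $j>D$, each of the last two sums lies between $0$ and $kL/2\le n/40$. Hence
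\begin{equation}\label{eq:round}
 \bigl|(n-k-j)\Delta(j)+j\Delta(j+1)\bigr|\le n/40\qquad(j>D).
\end{equation}
The two graphs together have fewer than $L\le n/20$ high vertices, and $D<n/3$. So some integer
$j_0\in[n/3,2n/3]$ is not a degree of either graph, and \eqref{eq:pair} gives $\Delta(j_0)=0$.

If $j\ge j_0$ and $\Delta(j)=0$, then \eqref{eq:round} forces $\Delta(j+1)=0$, because $j>n/40$. If
$D<j<j_0$ and $\Delta(j+1)=0$, then it forces $\Delta(j)=0$, because $n-k-j>n/40$. Induction in both
directions shows that $\Delta$ vanishes identically.
\end{proof}

\section{Comparison with earlier bounds}\label{sec:comparison}
\Cref{tab:compare} lists the three improvements. All numbers in this paper come from the proofs, and no
computer calculation is used.

\begin{table}[h]
\centering
\caption{Recovering the degree sequence from a partial deck. The first earlier bound is due to
\citet{BBF10}. The other two are stated by \citet{GJKMST22}.}
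\label{tab:compare}
\begin{tabular}{@{}p{0.46\textwidth}ll@{}}
\toprule
quantity & earlier & this paper\\
\midrule
lower bound on $\Bdeg(n)$
 & $(2/3-o(1))n$ & $n-2n\sqrt{\ln\ln n/\ln n}$\\[3pt]
fraction of missing cards that can hide the degree sequence, for average degree at most a large $d$
 & $1/3+o(1)$ & $2\sqrt{\ln\ln d/\ln d}$\\[3pt]
number of edges up to which any $n-k$ cards suffice, for fixed $k$
 & $c_kn^{4/3}$ & $n^2/(2000k^2)$\\
\bottomrule
\end{tabular}
\end{table}

The family in \cref{sec:small} has limiting overlap $18/26$. The families in \cref{sec:general} have
limiting overlap at least $1-1/r-\binom{r-1}2/(rm)$. The logarithms in the table arise because their
selectors have up to $\exp(O(r^2\ln r))$ vertices when $m=r^2$.

\section{Related work}\label{sec:related}
The closest predecessor is \citet{Ivanov26}, who disproved the BBF conjecture that $Q(n)$ bounds the
overlap of all large nonisomorphic pairs. We take from that paper the use of twin classes, a selector
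that admits even permutations, and consecutive values that become equal after one deletion. Our additions
are the unary encoding, which lets vertex degrees detect parity, and the projective-line example.
The alternating binomial pattern in the proof of \cref{thm:main}(a) also occurs in the star forests that
\citet{Manvel74} used for decks of small subgraphs; see the survey of \citet{KW21}.

Several invariants can be recovered from partial decks. \citet{BF18} obtained the number of edges from
$n-2$ cards for $n\ge29$, before the stronger \cref{thm:GGS}. \citet{BBFM11} showed that
$\lfloor n/2\rfloor+2$ cards decide connectedness, and \citet{Zwaneveld23} showed that fixed fractions of
the deck decide girth and bipartiteness. By \cref{cor:all}, no fraction below $1$ determines the value of
the connectivity. The full deck determines the number of copies of every smaller graph \citep{Kelly57}.
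By \cref{cor:sparse}, no fraction below $1$ does so for all fixed stars. In \cref{sec:positive}, the
rounding recursion follows \citet{GGS21}, and separating low from high degrees follows \citet{GJKMST22}.
What we add there is the exact count $f_X$, which is made possible by a gap in the degrees.

The situation is different when all subgraphs of a given order are supplied. \citet{Nydl92} showed that
subgraphs on $(1-\varepsilon)n$ vertices need not determine the graph, yet subgraphs on about
$\sqrt{2n\log(2n)}$ vertices already determine its degree sequence \citep{GJST21}. For partial decks, both
the graph and its degree sequence can require $(1-o(1))n$ cards.

\section{Conclusion}\label{sec:conclusion}
The number of arbitrarily chosen cards needed to determine the degree sequence is $(1-o(1))n$, and the
same is true of the extreme degrees and the two connectivities. The order of the deficit $n-\Bdeg(n)$ is
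still unknown. The conjecture of \citet{GGS21} says that it tends to infinity, and
\cref{thm:positive}, applied also to complements, shows that a counterexample for fixed $k$ must have
edge density bounded away from both $0$ and $1$. It also remains open whether graphs with different
numbers of edges can share almost all of their cards.

\end{document}
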